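\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Running assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\exc}{exc}

\begin{document}
\title{The exact Tur\'an theorem for large-distance graphs\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large-distance graph of a set $A\subset\R^d$ joins two points when they are more than $2$ apart. Dole\v zal, Hladk\'y, Kol\'a\v r, Mitsis, Pelekis and Vlas\'ak asked how large the measure of its edge set can be if it contains no $K_k$, and answered the question for triangles in the plane. We answer it exactly for every $k\ge3$ in all sufficiently large dimensions. Up to isolated vertices and null sets, the only extremal set is a ball of radius $\sqrt{2(k-1)/k}$. In contrast with the Tur\'an graph, it has exponentially small edge density. The same ball maximizes the measure of the copies of each smaller clique, which is an analogue of Zykov's theorem, and indeed of any fixed connected chordal graph. We also prove the corresponding stability theorem.
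\end{abstract}

\section{Prologue, related work and main results}

Our model is the following classical statement.

\begin{theorem}[Tur\'an \cite{Turan}, Zykov \cite{Zykov}]
Among the $K_k$-free graphs on a given vertex set, the balanced complete $(k-1)$-partite graph has the most edges. It also has the most copies of $K_j$, for each $j<k$.
\end{theorem}

We prove its counterpart for graphs defined by large distances in a Euclidean space of high dimension. Here the size of the vertex set is not prescribed, since the geometry already bounds it.

\subsection{Large-distance graphs}

Write $\lambda_d$ for Lebesgue measure on $\R^d$ and $\omega_d$ for the volume of the unit ball.

\begin{definition}
The \emph{large-distance graph} $\mathcal G_A$ of a measurable set $A\subset\R^d$ has vertex set $A$, with $x,y$ adjacent if $|x-y|>2$. A \emph{copy} of a graph $F$ on $\{1,\dots,n\}$ is a tuple $(x_1,\dots,x_n)\in A^n$ in which $x_a,x_b$ are adjacent for all $ab\in E(F)$. We write $\hom(F,A)$ for the $\lambda_{nd}$-measure of the set of copies, and $e(\mathcal G_A)=\frac12\hom(K_2,A)$. The set $A$ is \emph{$K_k$-free} if it has no copy of $K_k$.
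\end{definition}

\begin{problem}[Clique-isodiametric problem, \cite{DHKMPV}]
Determine the suprema $\mathfrak E_{d,k}$ of $e(\mathcal G_A)$ and $\mathfrak V_{d,k}$ of $\lambda_d(A)$ over all $K_k$-free sets $A\subset\R^d$.
\end{problem}

The isodiametric inequality says that $\mathfrak V_{d,2}=\omega_d$. Pelekis \cite{Pelekis} studied the planar volume problem. Dole\v zal et al.\ \cite{DHKMPV} proved that $\mathfrak V_{2,3}=2\pi$ and $\mathfrak E_{2,3}=\pi^2$, both attained by two distant unit disks. They obtained the second value from the first through the inequality
\begin{equation}\label{eq:boll}
e(\mathcal G_A)\le\tfrac12\bigl(1-\tfrac1{k-1}\bigr)\lambda_d(A)^2,
\end{equation}
which goes back to Bollob\'as \cite{Bollobas}. For fixed $k$, their general upper bound on $\mathfrak E_{d,k}$ has order $4^d\omega_d^2$.

Put $r_k=\sqrt{2(k-1)/k}$. A ball of radius $r_k$ is $K_k$-free, because
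\begin{equation}\label{eq:sum}
\sum_{1\le i<j\le k}|x_i-x_j|^2\le k\sum_{i=1}^k|x_i|^2 .
\end{equation}
It is observed in \cite{DHKMPV} that for $k=3$ and $d\ge5$ this ball has more volume than two unit balls. That paper makes no conjecture in high dimensions, and points out that edges and volume might have different maximizers. We know of no published value of $\mathfrak E_{d,k}$ with $d,k\ge3$. Our main result is the following.

\begin{theorem}\label{thm:edges}
For every $k\ge3$ there is $d_0(k)$ such that, for $d\ge d_0(k)$,
\[
\mathfrak E_{d,k}=2^d\omega_d\,\omega_{d-1}\int_1^{r_k}(s^d-1)(r_k^2-s^2)^{(d-1)/2}\,ds .
\]
A $K_k$-free set $A$ attains this value if and only if, up to a translation and a null set,
\[
\{x:2-r_k<|x|\le r_k\}\subset A\subset\{x:|x|\le r_k\}.
\]
In particular, as $d\to\infty$,
\[
\mathfrak E_{d,k}=(1+o(1))\sqrt{\frac{(k-2)^3}{8\pi kd}}\,\Bigl(4-\frac8k\Bigr)^{d/2}\omega_d^2 .
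\]
\end{theorem}

Thus \eqref{eq:boll} loses an exponential factor even when the volume is known, and the planar route to the edge problem is not available.

Theorem~\ref{thm:edges} is a case of a more general result. A graph is \emph{chordal} if it has no induced cycle of length at least four. Cliques and trees are examples.

\begin{theorem}\label{thm:main}
Let $k\ge3$, let $F$ be a connected chordal graph without $K_k$, and let $d\ge d_0(k,F)$. Let $B\subset\R^d$ be a ball of radius $r_k$. Then every $K_k$-free set $A\subset\R^d$ satisfies
\[
\hom(F,A)\le\hom(F,B).
\]
Equality holds if and only if, up to a translation and a null set, $A$ is a subset of $B$ containing every point that belongs to a copy of $F$ in $B$.
\end{theorem}

For $F=K_j$ this is the analogue of Zykov's theorem. The one-vertex graph, which measures volume, is included because it carries our induction on $k$. The proof follows the stability method of Simonovits \cite{Sim} and rests on the next result.

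\begin{theorem}[Stability]\label{thm:stab}
Let $k$, $F$ and $B$ be as above. Suppose that, along a sequence $d\to\infty$, compact $K_k$-free sets $A\subset\R^d$ satisfy $\hom(F,A)\ge(1-o(1))\hom(F,B)$. Then, after suitable translations, $\lambda_d(A\triangle B)=o(\lambda_d(B))$.
\end{theorem}

We do not compute $d_0$. It must grow with $k$, and the chordality hypothesis cannot simply be dropped (see Section~\ref{sec:end}).

The starting point, used for $k=3$ in \cite{Pelekis,DHKMPV}, is that neighbourhoods in a $K_k$-free set are $K_{k-1}$-free. We apply this to their orthogonal projections, which makes it sharp for the ball. It bounds the number of copies of $F$ from above in terms of the volume. Borell's reverse hypercontractive inequality \cite{Borell} bounds the number of edges from below in terms of the volume. For a nearly extremal set the two bounds are compatible only near a ball.

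Several tools have close predecessors. Lemma~\ref{lem:gram} is a high-dimensional relative of the counting lemma of Castro-Silva \cite{CS}. Hypercontractivity was applied to spherical averages by Klartag and Regev \cite{KR}, and its reverse form by Guruswami and Li \cite{GL}. The gain from centring in Lemma~\ref{lem:gauss} is in the spirit of Fathi \cite{Fathi} and of Nakamura and Tsuji \cite{NT}.

\subsection{Organisation of the paper}

Section~\ref{sec:count} develops the counting tools. In Section~\ref{sec:exact} we deduce Theorems~\ref{thm:edges} and~\ref{thm:main} from Theorem~\ref{thm:stab}, which is proved in Section~\ref{sec:stab}. Section~\ref{sec:end} discusses the hypotheses and settles two further questions from \cite{DHKMPV}.

\section{Counting copies near a sphere}\label{sec:count}

Fix $k\ge3$ and $F$ as in Theorem~\ref{thm:main}, with $n$ vertices and $\nu$ edges. Throughout, $d$ is large, and positive constants $c,C$ depend only on $k$ and $F$. Terms $o(1)$ refer to $d\to\infty$ and are uniform over the sets and functions involved. We argue by induction on $k$. By the isodiametric inequality and the case $F=K_1$ of Theorem~\ref{thm:main} for smaller cliques, we may assume the following.

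\begin{assumption}\label{ass}
For $2\le m<k$ and all large $d$ we have $\mathfrak V_{d,m}=\omega_dr_m^d$.
\end{assumption}

\begin{notation}
In Sections \ref{sec:count}--\ref{sec:stab} all lengths are divided by $r_k$. Thus $B$ is the closed unit ball centred at $0$, and adjacency means $|x-y|>\ell$, where
\[
\eps=\frac1{k-1},\qquad \ell^2=2+2\eps .
\]
Put $p=1/(1-\eps)$. The \emph{slack} of a pair is $\zeta(x,y)=\frac d2(|x-y|^2-\ell^2)$. For a unit vector $u$, the point $e^{t/d}u$ has \emph{height} $t$, and $B_t=e^{t/d}B$. Let
\[
v(A)=\lambda_d(A)/\omega_d,\qquad N_F(A)=\hom(F,A)/\hom(F,B).
\]
Then $dv=e^t\,dt\,d\sigma(u)$, where $\sigma$ is the uniform probability measure on $S^{d-1}$. A \emph{star body with height function $h$} is a compact set $\{su:u\in S^{d-1},\ 0\le s\le e^{h(u)/d}\}$.

For $1\le i\le k-2$, let $\Gamma_i$ be the $i\times i$ matrix with diagonal entries $1$ and other entries $-\eps$, and put
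\[
S_i=\frac{r_{k-i}^2}{r_k^2}=1-\frac{i\eps}{k-i},\qquad D_i=d^{-i}\omega_{d-i}S_i^{(d-i)/2}.
\]
By Running assumption~\ref{ass}, a $K_{k-i}$-free subset of $\R^{d-i}$ has volume at most $d^iD_i$.
\end{notation}

\subsection{Spherical averages}

Let $T_\rho f(u)$ be the average of $f$ over $\{w\in S^{d-1}:\ip uw=\rho\}$, and let $\Pi_l$ be the projection onto spherical harmonics of degree $l$. On that space $T_\rho$ has eigenvalue
\[
P_l(\rho)=\E\bigl(\rho+\mathrm i\sqrt{1-\rho^2}\,\xi\bigr)^l,
\]
where $\xi$ is a coordinate of a uniform point of $S^{d-2}$ (see \cite{GL}). Hence $|P_l|\le1$. Since $\xi\to0$ in probability,
\begin{equation}\label{eq:eig}
P_l(\rho)=\rho^l+o(1).
\end{equation}
This holds uniformly in $\rho$ for fixed $l$, and uniformly in $(l,\rho)$ if $|\rho|$ is bounded away from $1$. In particular, $\|T_{\rho'}-T_\rho\|_{L^2\to L^2}\to0$ when $d\to\infty$ and $\rho'\to\rho\in(-1,1)$.

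For a positive definite matrix $G$ with unit diagonal, $\E_G$ denotes expectation over a uniformly rotated tuple $(u_1,\dots,u_n)$ with Gram matrix $G$.

\begin{lemma}\label{lem:gram}
Fix such a matrix $G$. If $G'\to G$ as $d\to\infty$, then
\[
\E_{G'}\prod_a f_a(u_a)=\E_G\prod_a f_a(u_a)+o(1)
\]
uniformly over measurable $f_a:S^{d-1}\to[0,1]$.
\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,1)$ and put $\phi=f_a-T_\vartheta f_a$. Under either law, take two copies of $u_a$ that are conditionally independent given the other vectors. Their joint law is rotation invariant, and their inner product tends in probability to $\rho_a=1-1/(G^{-1})_{aa}\in[0,1)$. So
\[
\bigl\|\E[\phi(u_a)\mid u_b,\ b\ne a]\bigr\|_2^2=\ip{\phi}{T_{\rho_a}\phi}+o(1)\le\sup_l(1-\vartheta^l)^2\rho_a^l+o(1).
\]
The supremum tends to $0$ as $\vartheta\to1$. Replacing the functions one at a time, we see that it suffices to prove the lemma for the functions $T_\vartheta f_a$, with $\vartheta$ fixed.

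Apply one random isometric embedding $\R^n\to\R^d$ to the columns of $G^{1/2}$ and of $G'^{1/2}$. This couples the two tuples so that $\rho'=\ip{u_a}{u_a'}$ is deterministic and tends to $1$. By \eqref{eq:eig},
\[
\E|T_\vartheta f_a(u_a)-T_\vartheta f_a(u_a')|^2\le2\sup_lP_l(\vartheta)^2(1-P_l(\rho'))\to0.\qedhere
\]
\end{proof}

\subsection{An asymptotic formula}

The vertices of a connected chordal graph can be ordered, starting from any prescribed vertex, so that the earlier neighbours of each later vertex $b$ form a nonempty clique $K(b)$; see \cite{TY}. Fix such an order $1,\dots,n$ on $F$. Put $i_b=|K(b)|\le k-2$ and $m_b=k-i_b$.

For variables $s=(s_e)_{e\in E(F)}$, define linear forms $L_b$ and coefficients $\beta_e>0$ by
\[
L_b(s)=\frac1{m_b}\sum_{a\in K(b)}s_{ab}+\frac1{m_b^2}\sum_{\{a,a'\}\subset K(b)}s_{aa'},
\qquad \sum_{b=2}^n\frac{L_b(s)}{S_{i_b}}=\sum_e\beta_es_e .
\]
Further, put
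\[
p_a=1+(1+\eps)\sum_{e\ni a}\beta_e,\qquad
I_F(\eta)=\prod_e\int_0^\eta e^{-\beta_ez}\,dz,\qquad
Z_F=\omega_d\prod_{b=2}^n\frac{D_{i_b}}{S_{i_b}\sqrt{\det\Gamma_{i_b}}}.
\]
If $n\ge2$, each edge at the last vertex has $\beta_e=1/(m_nS_{i_n})$, and so
\begin{equation}\label{eq:pn}
p_nS_{i_n}=k/m_n .
\end{equation}
Finally, let $G_F$ be the Gram matrix of the linearly independent unit vectors
\[
u_1=\mathbf e_1,\qquad u_b=-\frac1{m_b}\sum_{a\in K(b)}u_a+\sqrt{S_{i_b}}\,\mathbf e_b ,
\]
where the $\mathbf e_b$ are orthonormal. For $F=K_2$ we get $p_1=p_2=p$ and $\ip{u_1}{u_2}=-\eps$.

\begin{lemma}\label{lem:count}
Fix $\tau>0$ and $\eta\in(0,\infty]$. Let $t\in(-\infty,\tau]^n$ and $f_a:S^{d-1}\to[0,1]$. For independent uniform $u_a\in S^{d-1}$ and $x_a=e^{t_a/d}u_a$, put
\[
M=\omega_d^n\,\E\Bigl[\prod_af_a(u_a)\prod_{ab\in E(F)}\one\{0<\zeta(x_a,x_b)<\eta\}\Bigr].
\]
Then $M\le C(\tau)Z_F$ and, locally uniformly in $t$,
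\[
M=Z_F\Bigl(I_F(\eta)\,e^{\sum_a(p_a-1)t_a}\,\E_{G_F}\prod_af_a(u_a)+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
For each edge write $\ip{u_a}{u_b}=-\eps-s_{ab}/d$, and expose the vectors in order. Let $G_b$ be the Gram matrix of $(u_a)_{a\in K(b)}$. Let $\Sigma_b$ be the squared distance from $u_b$ to the span of these vectors, with $\Sigma_1=1$. Given the earlier vectors, and with $i=i_b$, the variables $(s_{ab})_{a\in K(b)}$ have density
\[
\frac{(d-i)\,\omega_{d-i}}{d\,\omega_d}\;d^{-i}(\det G_b)^{-1/2}\,\Sigma_b^{(d-i-2)/2}.
\]
Since $K(b)$ is a clique, this is a function of $s$. The density of $s$ is therefore the product of these expressions. Moreover,
\begin{equation}\label{eq:tangent}
\Sigma_b\le\Bigl|u_b+\frac1{m_b}\sum_{a\in K(b)}u_a\Bigr|^2=S_{i_b}-\frac2dL_b(s).
\end{equation}
At $s=0$ the vector in \eqref{eq:tangent} is orthogonal to the span, so for bounded $s$ equality holds up to $O(d^{-2})$. Hence the density of $s$, multiplied by $\omega_d^n/Z_F$, tends pointwise to $\exp(-\sum\beta_es_e)$.

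Adjacency within $B_\tau$ forces $s_e\ge-C(\tau)$. Gram--Schmidt gives $\det G_b\ge\prod_{a\in K(b)}\Sigma_a$, so the determinants can be absorbed by lowering the exponents of the $\Sigma_a$ by a constant. By \eqref{eq:tangent}, the normalized density is then at most $C(\tau)\exp(-\frac12\sum\beta_es_e)$ on the region $s_e\ge-C(\tau)$. This proves the upper bound and justifies dominated convergence.

Now fix $s$. The component of $u_b$ orthogonal to $(u_a)_{a\in K(b)}$ has a uniform direction, so its inner products with all earlier vectors tend to $0$ in probability. Thus the conditional law of the tuple is rotation invariant and its Gram matrix tends to $G_F$ in probability. By Lemma~\ref{lem:gram}, the conditional mean of $\prod f_a$ is $\E_{G_F}\prod f_a+o(1)$. Finally,
\[
\zeta(x_a,x_b)=s_{ab}+(1+\eps)(t_a+t_b)+o(1).
\]
Integration over $s$ gives the formula. The argument allows $t$ to be a convergent sequence, which gives local uniformity.
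\end{proof}

Integrating against $e^{\sum t_a}dt$ gives $\hom(F,B)=(1+o(1))Z_FI_F(\infty)/\prod_ap_a$. In the same way, a star body $A$ with uniformly bounded height function $h$ satisfies
\begin{equation}\label{eq:Lambda}
N_F(A)=\Lambda_F(h)+o(1),\qquad\text{where}\quad\Lambda_F(h)=\E_{G_F}\,e^{\sum_ap_ah(u_a)} .
\end{equation}

\subsection{Common neighbourhoods}

\begin{lemma}\label{lem:link}
Let $1\le\tau\le10kd$ and let $A\subset B_\tau$ be compact and $K_k$-free. Let $x_1,\dots,x_i\in A$ be pairwise adjacent, where $1\le i\le k-2$. Put $m=k-i$, and let $Y$ be the set of their common neighbours in $A$.
\begin{enumerate}
\item[(a)] We have $\lambda_d(Y)\le C\tau^iD_i$.
\item[(b)] For fixed $\tau$ and $\eta$, the points $y\in Y$ with $\zeta(x_a,y)<\eta$ for all $a$ have volume at most
\[
(1+o(1))\,\eta^iD_i\,\frac{m}{k\sqrt{\det\Gamma_i}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
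Let $V$ be an $i$-dimensional subspace containing the $x_a$. Write $y=y'+y''$ with $y'\in V$ and $y''\perp V$. The set $Y$ is $K_m$-free, and projection does not increase distances. So the projection $Y''$ of $Y$ to $V^\perp$ has volume at most $d^iD_i$.

Let the \emph{level} of $y''\ne0$ be the least integer $j\ge1$ with $|y''|^2\ge S_ie^{-2j/d}$. The points of $Y''$ of level $j$ have volume at most $e^{-(j-1)/2}d^iD_i$. For $j=1$ we have just seen this, and for $j\ge2$ they lie in a ball of at most this volume.

Fix $y''$ of level $j$ and put $w=\frac1m\sum_ax_a$. Give $y$ the weight $\gamma_y=1$ and each $x_a$ the weight $\gamma_{x_a}=1/m$. With $z,z'$ ranging over these $i+1$ points, expansion of $|y+w|^2$ gives
\[
|y'+w|^2+\frac km\sum_z\gamma_z(1-|z|^2)+\frac2d\sum_{\{z,z'\}}\gamma_z\gamma_{z'}\zeta(z,z')=S_i-|y''|^2\le\frac{2j}d .
\]
For $y\in Y$ all slacks are positive, and $1-|z|^2\ge-C\tau/d$. Hence each of $|y'+w|^2$, $\bigl|1-|z|^2\bigr|$ and $\zeta(z,z')/d$ is at most $\delta=C(\tau+j)/d$.

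Suppose that $\delta$ is below a small constant. Then the $x_a$ have Gram matrix $\Gamma_i+O(\delta)$. On the ball $|y'+w|^2\le\delta$, the derivative of the map $y'\mapsto(\zeta(x_a,y)/d)_a$ has rows
\[
y'-x_a=-(x_a+w)+O(\sqrt\delta).
\]
So the map is injective there, with Jacobian $\frac km\sqrt{\det\Gamma_i}+O(\sqrt\delta)$ in absolute value. The fibre of $Y$ over $y''$ therefore has volume at most $C\delta^i$. For larger $\delta$ this bound is trivial, since $A$ lies in a ball of radius $C$. Summing over $j$ gives (a).

In (b), the levels $j>\sqrt d$ contribute $o(D_i)$. At the other levels $\delta=o(1)$, and the relevant part of each fibre is mapped into $(0,\eta/d)^i$. Dividing by the Jacobian and multiplying by the volume of $Y''$ gives (b).
\end{proof}

Apply (a) successively, along an order of $F$ that starts at a given vertex $a$. For every admissible order, $\hom(F,B)$ is comparable to $\omega_d\prod_bD_{i_b}$. So, for $A$ as in the lemma and $x\in A$,
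\begin{equation}\label{eq:pin}
\lambda_{(n-1)d}\{\text{copies of $F$ in $A$ with }x_a=x\}\le C\tau^\nu\hom(F,B)/\omega_d .
\end{equation}

Our last tool turns a set into a star body.

\begin{lemma}\label{lem:fill}
Fix $\tau$ and let $0\le t\le\tau$. For a compact $K_k$-free set $A$, let $A_t$ be the union of $B_{-kt}$ and of the segments $[0,x]$ with $x\in A\cap B_t$. For large $d$, the set $A_t$ is a $K_k$-free star body with $-kt\le h\le t$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, a copy of $K_k$ satisfies $\sum|x_i|^2>k$. Since $(k-1)e^{2t/d}+e^{-2kt/d}\le k$, no copy in $B_t$ meets $B_{-kt}$. Also, for $0\le s\le1$ and $y\in B_t$ we have $|sx-y|\le\max(|x-y|,|y|)$ and $|y|\le\ell$. So moving a vertex of a clique out to the end of its segment preserves the clique. A $K_k$ in $A_t$ would thus give one in $A$.
\end{proof}

\section{Proofs of Theorems \ref{thm:edges} and \ref{thm:main}}\label{sec:exact}

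In this section we take Theorem~\ref{thm:stab} for granted. Define the \emph{excess} of a compact set by
\[
\exc(A)=\min_{z\in\R^d}v\bigl(A\setminus(z+B)\bigr).
\]
We first treat sets that are uniformly close to $B$.

\begin{lemma}\label{lem:local}
Let $t=t(d)>0$ tend to $0$, and let $A$ be a $K_k$-free star body with $|h|\le t$. Then
\[
N_F(A)\le1-c\,\exc(A)^2/t+o(t).
\]
\end{lemma}

\begin{proof}
Put $\psi=\eps h+T_{-\eps}h$. We claim that $\E\psi_+=o(t)$.

Fix $a\in[-2t,t]$ and a direction $u$ with $h(u)>a$. Consider the hemisphere of points
\[
y=\bigl(e^{a/d}-\sqrt{\ell^2-r^2}\bigr)u+rw,\qquad0\le r\le\ell,\quad w\perp u,\quad|w|=1 .
\]
All of them are adjacent to $e^{h(u)/d}u\in A$. So the part of the hemisphere in $A$ projects onto a $K_{k-1}$-free subset of $u^\perp$, of volume at most $\omega_{d-1}(1-\eps^2)^{(d-1)/2}$.

The height of $y$ increases with $r$. When it equals $b$, we have
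\[
\ip{u}{y/|y|}=\rho(a,b):=\frac{e^{2a/d}+e^{2b/d}-\ell^2}{2e^{(a+b)/d}},\qquad r=e^{b/d}\sqrt{1-\rho(a,b)^2}.
\]
For this $r$ put $L(a,b)=(r/\sqrt{1-\eps^2})^{d-1}$. Then $L(0,0)=1$ exactly. For $|a|,|b|\le2t$ we have $\rho=-\eps+o(1)$, and differentiation gives $\partial_aL=\eps p+o(1)$ and $\partial_bL=p+o(1)$. The volume bound reads
\[
L(a,-t)+\int_{-t}^t\partial_bL(a,b)\;T_{\rho(a,b)}\one_{\{h\ge b\}}(u)\,db\le1 .
\]
Replacing $T_{\rho(a,b)}$ by $T_{-\eps}$ changes the left side by $o(t)$ in $L^2(\sigma)$. Also $\int_{-t}^t\one_{\{h\ge b\}}\,db=h+t$. Hence
\[
\eps a+T_{-\eps}h\le R_a\quad\text{on }\{h>a\},\qquad\text{where }\|R_a\|_2=o(t).
\]
Letting $a$ run through a grid of mesh $t/J$ gives $\E\psi_+\le t/J+o(t)$ for each fixed $J$. The claim follows.

Since $|\psi|\le2t$ and $\E\psi=(1+\eps)\E h$, we get
\[
\E\psi^2\le2t\,\E|\psi|=-2(1+\eps)t\,\E h+o(t^2).
\]
In each degree $l\ne1$, the operator $\eps+T_{-\eps}$ has eigenvalue $\eps+(-\eps)^l+o(1)\ge\eps/2$. Therefore
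\begin{equation}\label{eq:mean}
\E h\le-c\|h-\Pi_1h\|_2^2/t+o(t).
\end{equation}

Write $\Pi_1h(u)=d\ip zu$, so that $d|z|^2\le t^2$. The radial function of $z+B$ is at least $1+\ip zu-|z|^2$, so its $d$th power is at least $1+\Pi_1h-t^2$. As $e^h\le1+h+t^2$, we obtain
\begin{equation}\label{eq:exc}
\exc(A)\le\|h-\Pi_1h\|_2+2t^2 .
\end{equation}

Finally, expand $N_F(A)$ using $\one_A=\one_B+(\one_A-\one_B)$ at every vertex. By Lemma~\ref{lem:count}, the terms with at least two differences total $O(t^2)$. By the same lemma and rotation invariance, the term with a single difference, at vertex $a$, is $p_a\E h+o(t)$. Thus $N_F(A)=1+(\sum_ap_a)\E h+o(t)$. Now apply \eqref{eq:mean} and \eqref{eq:exc}.
\end{proof}

To reduce to this case, we show that points of $A$ above the unit sphere force larger holes below it. For $s>0$ put
\[
\alpha(s)=\sigma\{u:e^{s/d}u\in A\},\qquad q(s)=\sigma\{u:e^{-s/d}u\notin A\}.
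\]

\begin{lemma}\label{lem:holes}
Let $A\subset3B$ be compact and $K_k$-free, and let $0<s'\le1$.
\begin{enumerate}
\item[(a)] If $s\ge2ks'$, then $\alpha(s)\le kq(s')$. Moreover, given $\theta>0$, we have $\alpha(s)\le\theta q(s')$ provided that $q(s')$ and $1/d$ are small enough in terms of $\theta$ and $k$.
\item[(b)] If $s\ge C$ and $q(s')<1/(4k)$, then $\alpha(s)\le2ke^{-3s/2}q(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ and $H$ be the sets of directions measured by $\alpha(s)$ and $q=q(s')$. Choose $r$ slightly larger than $\sqrt{1-\eps^2}$, so that $a=(e^{-2s'/d}-r^2)^{1/2}$ lies in $[\eps-2ks'/d,\eps]$. Given a unit vector $z$, let $w_1,\dots,w_{k-1}$ be a uniformly random regular simplex of unit vectors in $z^\perp$ with sum zero. The points
\[
y_i=-az+rw_i
\]
have height $-s'$ and are pairwise adjacent.

(a) If $z\in U$, each $y_i$ is adjacent to $e^{s/d}z$, because $(e^{s/d}+a)^2+r^2>(1+\eps)^2+1-\eps^2=\ell^2$. So some $y_i$ is outside $A$. Hence $T_\rho\one_H\ge\eps$ on $U$, where $\rho=-ae^{s'/d}\in[-\frac23,0]$. Integration gives the first bound.

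A spherical harmonic of degree $l$ has $L^4$ norm at most $3^{l/2}$ times its $L^2$ norm. This follows in polar coordinates from the same inequality for Gaussian polynomials \cite{Janson}. By duality, $\|\Pi_l\one_H\|_2^2\le3^lq^{3/2}$. So for every fixed $J$,
\[
\eps^2\alpha(s)\le\|T_\rho\one_H\|_2^2\le3^{J+1}q^{3/2}+\bigl((2/3)^J+o(1)\bigr)q .
\]
This gives the second bound.

(b) Put $R=e^{s/d}$. We may assume that $U\ne\emptyset$, so $R\le3$. Let $Z$ be the closed neighbourhood of $U$ of angular radius $\varphi=\arccos R^{-2}$. By L\'evy's isoperimetric inequality \cite{Ledoux}, $\sigma(Z)$ is at least its value when $U$ is a cap of the same measure. Since $\sin x\le\sin(x+\varphi)\cos\varphi$ for $0\le x\le\pi/2-\varphi$, we obtain
\[
\sigma(Z)\ge\min\{\tfrac12,R^{2(d-2)}\alpha(s)\}\ge\min\{\tfrac12,e^{3s/2}\alpha(s)\}.
\]
For $z\in Z$, choose $u\in U$ with $\ip uz\ge R^{-2}$. Then
\[
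|Ru-y_i|^2\ge R^2+1+\frac{2\eps}R-\frac Cd-6|\ip u{w_i}|\ge\ell^2+\frac{s-C}d-6|\ip u{w_i}|,
\]
and $\E\ip u{w_i}^2\le(1-R^{-4})/(d-1)\le8s/d^2$. If $s$ exceeds a large constant, Chebyshev's inequality shows that, with probability at least $\frac12$, all the $y_i$ are adjacent to $Ru\in A$. In that event some $y_i$ is outside $A$.

For uniform $z$, each $y_i$ has a uniform direction. Hence $\frac12\sigma(Z)\le kq<\frac14$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that, for large $d$, every compact $K_k$-free set with $N_F(A)\ge1$ has $\exc(A)=0$. This suffices. The closure of a $K_k$-free set is $K_k$-free, and it is compact because $k-1$ balls of radius $\ell$ cover it. So every $K_k$-free set with $N_F\ge1$ lies in a translate of $B$, up to a null set. The description of equality follows because being a copy of $F$ is an open condition.

Suppose instead that $N_F(A)\ge1$ and $\exc(A)>0$ along a sequence $d\to\infty$. Translate $A$ so that $v(A\setminus B)=\exc(A)$. By Theorem~\ref{thm:stab}, $v(A)\to1$ and $\exc(A)\to0$, so $v(B\setminus A)\to0$. A point of $A$ outside $3B$ would make $A\cap B$ a $K_{k-1}$-free set, contrary to Running assumption~\ref{ass}. Thus $A\subset3B$. Put
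\[
W(t)=\int_t^\infty(1+s)^\nu e^s\alpha(s)\,ds,\qquad Q(t)=\int_t^1q(s)\,ds,\qquad Q_0=Q(0).
\]
Note that $Q_0\to0$.

\smallskip\noindent\emph{Claim 1. There are constants $c_1,C_1$ such that, for $0\le t\le1/k$,}
\begin{equation}\label{eq:surgery}
1\le N_F(A)\le N_F(A_t)+C_1W(t)-c_1Q(kt).
\end{equation}

A copy in $A$ that is not a copy in $A_t$ has its highest vertex at some height $s>t$. By \eqref{eq:pin} for $A\cap B_{1+s}$, these copies contribute at most $C_1W(t)$ to $N_F(A)$. On the other hand, $A_t$ gains all copies with first vertex in $B_{-kt}\setminus A$ and other vertices in $B_{-1}$. By Lemma~\ref{lem:count} and rotation invariance, these contribute at least $c_1Q(kt)$. This proves Claim~1.

\smallskip\noindent\emph{Claim 2. We have $W(0)\le CQ_0$. For each $\theta>0$ there is $M$ such that, for large $d$,}
\[
W(t)\le\theta\,Q\bigl(t/(4k)\bigr)\qquad\text{whenever }MQ_0\le t\le1 .
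\]

Choose $s'\in[\frac12,1]$ with $q(s')\le2Q(\frac12)=o(1)$. Lemma~\ref{lem:holes}(a) gives $\alpha(s)\le o(1)q(s')$ uniformly for $s\ge2k$, and part (b) controls the tail of the integral. Hence $W(2k)\le o(1)Q(\frac12)$.

For $s\le2k$, let $\bar q(s)$ be the average of $q$ over $[\frac s{4k},\frac s{2k}]$, and choose $s'$ in this interval with $q(s')\le\bar q(s)$. Then $\alpha(s)\le k\bar q(s)$. If $s\ge MQ_0$, then $\bar q(s)\le4k/M$, so the factor $k$ can be replaced by any prescribed positive number once $M$ is large. Since $\int_t^{2k}\bar q(s)\,ds\le4kQ(t/(4k))$, Claim~2 follows.

\smallskip
In particular $Q_0>0$, because $0<\exc(A)\le W(0)$. Put $\mu=1/(8k^2)$ and take $M$ from Claim~2 with $\theta=c_1\mu/C_1$. For each fixed integer $j\ge0$ set
\[
t_j=M(4k^2)^jQ_0=o(1),\qquad a_j=Q\bigl(t_j/(4k)\bigr)\le Q_0 .
\]
Then $W(t_j)\le\theta a_j$ and $Q(kt_j)=a_{j+1}$.

Since $A_0=B$, Claim~1 gives $c_1Q_0\le C_1W(0)$. Also
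\[
W(0)\le2\exc(A)+W(t_j)\le2\exc(A_{t_j})+3W(t_j).
\]
It follows that $\exc(A_{t_j})\ge c_1Q_0/(4C_1)$. By Lemma~\ref{lem:fill}, we can apply Lemma~\ref{lem:local} to $A_{t_j}$ with $kt_j$ in place of $t$. For large $d$ it gives
\[
N_F(A_{t_j})\le1-c_1c_2(4k^2)^{-j}Q_0,
\]
with $c_2>0$ independent of $j$. Substituting into \eqref{eq:surgery}, we get
\[
0\le a_{j+1}\le\mu a_j-c_2(4k^2)^{-j}Q_0 .
\]
For any fixed $J$, these inequalities hold for all $j\le J$ once $d$ is large. They imply $a_J\le\mu^JQ_0$, and then $c_2\le(4k^2\mu)^J=2^{-J}$. This is false for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Return to the original scale and take $F=K_2$. A point $x$ of the ball of radius $r_k$ has a neighbour in that ball exactly when $|x|>2-r_k$. The ball meets its translate by $z$ in a set of volume
\[
2\omega_{d-1}\int_{|z|/2}^{r_k}(r_k^2-s^2)^{(d-1)/2}\,ds .
\]
Integrating over $2<|z|<2r_k$ and halving gives the exact formula. For the asymptotics, substitute $s=1+y/d$, and use $\omega_{d-1}/\omega_d\sim\sqrt{d/(2\pi)}$ and $\int_0^\infty(e^y-1)e^{-ky/(k-2)}dy=(k-2)^2/(2k)$.
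\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

We work again in the scale where $B$ is the unit ball. The first lemma confines a $K_k$-free set, apart from a small remainder, to a ball of radius $1+O(1/d)$.

\begin{lemma}\label{lem:halve}
There is $\kappa=\kappa(k)>0$ with the following property. If $\kappa^{-3}\le\tau\le10kd$ and $A\subset B_\tau$ is compact and $K_k$-free, then there is $w\in\R^d$ with
\[
v\bigl(A\setminus(w+B_{\tau/2})\bigr)\le e^{-\kappa\tau}.
\]
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\kappa$, which is chosen small. Put $\delta=\tau/d$, so that $|x|^2\le1+C\delta$ on $A$. Call a compact set $P\subset A$ \emph{large} if $v(P)\ge e^{-\kappa\tau}$. We may assume that $A$ is large.

For a large set $P$ and a unit vector $z$, let $z+X_P(z)$ be the point of $P$ that maximizes $\ip\cdot z$. It is unique for almost all $z$. Put $g_P(z)=\ip{X_P(z)}z$, so that $1+g_P$ is the support function of $P$. Urysohn's inequality \cite{Schneider} says that $\E(1+g_P)\ge v(P)^{1/d}$. Hence $\E g_P\ge-\kappa\delta$. Moreover,
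\begin{equation}\label{eq:X}
|X_P|^2\le C\delta-2g_P,\qquad\text{so}\qquad\E|X_P|^2\le C\delta .
\end{equation}
The spherical gradient of $g_P$ is the tangential part of $X_P$. The Poincar\'e inequality on the sphere therefore gives $\operatorname{Var}g_P\le C\delta/d$. Thus $g_P\ge-2\kappa\delta$ outside an event of probability $C/(\kappa^2\tau)\le C\kappa$.

Let $z_1,\dots,z_k$ be a uniformly rotated tuple of unit vectors with inner products
\[
\rho_{12}=-\eps+10k^2\kappa\delta,\qquad\rho_{ij}=-\eps-10\kappa\delta\quad\text{for all other pairs}.
\]
Such vectors exist for small $\kappa$. Indeed, at $\kappa=0$ the Gram matrix is positive semidefinite with kernel spanned by $(1,\dots,1)$, and the perturbation is positive on that vector.

Take $P_1=P$ and $P_2=\dots=P_k=A$. Write $X_i=X_{P_i}(z_i)$, $g_i=g_{P_i}(z_i)$ and $x_i=z_i+X_i\in A$. Then
\begin{align*}
|x_i-x_j|^2={}&2(1-\rho_{ij})(1+g_i+g_j)+|X_i-X_j|^2\\
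&-2\ip{X_i}{z_j-\rho_{ij}z_i}-2\ip{X_j}{z_i-\rho_{ij}z_j}.
\end{align*}
Given $z_i$, the vector $z_j-\rho_{ij}z_i$ is uniform on a sphere of radius at most $1$ in $z_i^\perp$. So the second line has second moment at most $C\delta/d$. With probability at least $1-C\kappa$, it is at most $\kappa\delta$ in absolute value for all pairs, and all $g_i\ge-2\kappa\delta$.

On this event, every pair other than $\{1,2\}$ satisfies
\[
|x_i-x_j|^2\ge(\ell^2+20\kappa\delta)(1-4\kappa\delta)-\kappa\delta>\ell^2 .
\]
Hence $x_1$ and $x_2$ are not adjacent, and the identity for this pair gives
\begin{equation}\label{eq:pair}
g_1\le C\kappa\delta,\qquad|X_1-X_2|^2\le C\kappa\delta .
\end{equation}

First take $P=A$. Put $\tilde X=X_A\one\{g_A\ge-2\kappa\delta\}$ and $w=\E\tilde X$. By \eqref{eq:X}, both $|\tilde X|^2$ and $|w|^2$ are at most $C\delta$. Since $\rho_{12}\in[-\frac12,0]$, we have $P_l(\rho_{12})\le\frac12$ for all $l\ge1$. So \eqref{eq:pair} gives
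\[
\E|\tilde X-w|^2\le\E|\tilde X(z_1)-\tilde X(z_2)|^2\le C\kappa\delta .
\]

Now suppose that $P=\{x\in A:|x-w|\ge e^{\delta/2}\}$ is large, and use this $P$. With positive probability we have \eqref{eq:pair} together with $|X_2-w|^2\le C\kappa\delta$ and $|\ip w{z_1}|\le\kappa\delta$. Then
\[
|x_1-w|^2=1+2g_1-2\ip w{z_1}+|X_1-w|^2\le1+C\kappa\delta<e^\delta,
\]
which contradicts $x_1\in P$.
\end{proof}

Next we bound the number of copies by the volume, with the sharp constant.

\begin{lemma}\label{lem:peel}
If $A$ is a $K_k$-free star body with uniformly bounded height function $h$, then $\Lambda_F(h)\le v(A)+o(1)$.
\end{lemma}

\begin{proof}
For $n=1$ we have $\Lambda_F(h)=\E e^h=v(A)$. Let $n\ge2$, and let $F'$ be $F$ without its last vertex. It suffices to show that $\Lambda_F\le\Lambda_{F'}+o(1)$. Write $i=i_n$ and $m=m_n$, and fix a small $\eta>0$.

Consider the copies of $F'$ whose edges have slack below $\eta$ and whose vertices lie in the layer $\{e^{t/d}u:h(u)-\eta<t\le h(u)\}$. By Lemma~\ref{lem:count}, their measure is
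\[
Z_{F'}\,\eta^{\nu-i+n-1}\bigl((1+O(\eta))\Lambda_{F'}+o(1)\bigr).
\]
Extend them to copies of $F$ by a vertex $x_n\in A$, again with all slacks below $\eta$. By the same lemma, the extended copies have measure
\[
Z_F\,p_n^{-1}\eta^{\nu+n-1}\bigl((1+O(\eta))\Lambda_F+o(1)\bigr).
\]
By \eqref{eq:pn},
\[
\frac{Z_F}{p_nZ_{F'}}=D_i\,\frac m{k\sqrt{\det\Gamma_i}},
\]
which is exactly the constant in Lemma~\ref{lem:link}(b). That lemma bounds the extensions of each copy, so $\Lambda_F\le(1+O(\eta))\Lambda_{F'}+o(1)$. Let $\eta\to0$.
\end{proof}

The opposing bound is Gaussian. Let $\gamma_z$ be the Gaussian measure on $\R^d$ with mean $z$ and identity covariance, and let $H(\cdot\,|\,\cdot)$ denote relative entropy. We use Talagrand's inequality \cite{Talagrand}: any probability measure $\mu$ can be coupled with $\gamma_z$ at mean squared distance at most $2H(\mu|\gamma_z)$. Without its exponential factor, the next lemma is Borell's inequality.

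\begin{lemma}\label{lem:gauss}
Let $f$ be a function on $\R^d$ that is bounded between two positive constants. Put $V=\int f\,d\gamma_0$ and $\mu=f\gamma_0/V$, and let $z$ be the mean of $\mu$. If $G,G'$ are standard Gaussian vectors with correlation $-\eps$, then
\[
\E f(G)^pf(G')^p\ge V^{2p}\,e^{2\eps H(\mu|\gamma_z)} .
\]
\end{lemma}

\begin{proof}
Write $K=H(\mu|\gamma_z)$ and $K_0=H(\mu|\gamma_0)=K+|z|^2/2$. Talagrand's inequality gives a vector $X=z+G+Y$ of law $\mu$, with $\E Y=0$ and $\E|Y|^2\le2K$. Apply the same transition kernel independently to $G'$, obtaining $X'=z+G'+Y'$. The Hermite expansion of $\E[Y|G]$ gives $\E\ip Y{Y'}\le\eps^2\E|Y|^2$. With $a=\E\ip GY$, we therefore have
\[
\E|X|^2-\E|G|^2\le|z|^2+2a+2K,\qquad
\E\ip X{X'}-\E\ip G{G'}\le|z|^2-2\eps a+2\eps^2K .
\]
The law of $(G,G')$ has density $e^R$ with respect to $\gamma_0\otimes\gamma_0$, where
\[
R(x,y)=\text{const}-\frac{\eps^2(|x|^2+|y|^2)+2\eps\ip xy}{2(1-\eps^2)} .
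\]
The terms with $a$ cancel, and we find
\[
\E R(G,G')-\E R(X,X')\le\eps p|z|^2+2\eps^2pK .
\]

By data processing, the mutual information satisfies $I(X;X')\le I(G;G')=\E R(G,G')$. So the relative entropy of the law of $(X,X')$ with respect to that of $(G,G')$ is
\[
I(X;X')+2K_0-\E R(X,X')\le2K_0+\eps p|z|^2+2\eps^2pK .
\]
Finally, $\E\log f(X)=\log V+K_0$ and $p-1=\eps p$. The Gibbs variational principle gives
\[
\log\E f(G)^pf(G')^p\ge2p(\log V+K_0)-2K_0-\eps p|z|^2-2\eps^2pK=2p\log V+2\eps K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We first reduce to the case $A\subset B_{5kd}$. The complement of $\mathcal G_A$ has at most $k-1$ connected components, and they are compact. Each has Euclidean diameter at most $2k\ell$, since alternate vertices of a shortest path in the complement form a clique of $\mathcal G_A$. Translate the components into $B_{5kd}$, keeping their mutual distances above $\ell$. This does not change the graph. Only $o(1)$ of the pairs in a unit ball are adjacent. So if the new set is close to a unit ball, then one component carries all but $o(1)$ of its volume, and the conclusion transfers to the original set.

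Fix a large $\tau$, and choose $J$ with $5kd\le2^J\tau\le10kd$. Apply Lemma~\ref{lem:halve} with the parameters $2^J\tau,\dots,2\tau$ in turn. After each step, discard the part outside the new ball and recentre. By \eqref{eq:pin}, the final translate of $A$ satisfies
\[
v(A\setminus B_\tau)\le\eta,\qquad N_F(A\cap B_\tau)\ge1-\eta-o(1),
\qquad\text{where}\quad\eta=C\sum_{j\ge1}(2^j\tau)^\nu e^{-\kappa2^j\tau}.
\]
Note that $\eta$ decays exponentially in $\tau$.

Let $h$ be the height function of the star body $A_\tau\supset A\cap B_\tau$ from Lemma~\ref{lem:fill}, and put $V=v(A_\tau)$. By \eqref{eq:Lambda} and Lemma~\ref{lem:peel},
\[
V\ge1-\eta-o(1).
\]
Apply Lemma~\ref{lem:gauss} to $f(x)=e^{h(x/|x|)}$, which has Gaussian integral $V$. The directions of $G$ and $G'$ form a rotation invariant pair whose inner product tends to $-\eps$ in probability. Using Lemma~\ref{lem:peel} for the graph $K_2$, we get
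\[
V^{2p}e^{2\eps H(\mu|\gamma_z)}\le\Lambda_{K_2}(h)+o(1)\le V+o(1).
\]
Hence $V\le1+o(1)$ and $H(\mu|\gamma_z)\le C\eta+o(1)$. Pinsker's inequality yields
\[
\E\bigl|f(G)-e^{\ip zG-|z|^2/2}\bigr|\le C\sqrt\eta+o(1).
\]

The vector $z$ is bounded, since $|z|^2/2\le H(\mu|\gamma_0)\le(k+1)\tau$. Let $B'=z/\sqrt d+B$. Its height function at $u=G/|G|$ is
\[
\sqrt d\,\ip zu-|z|^2/2+o(1)=\ip zG-|z|^2/2+o(1)
\]
in probability. The exponential of this height function has mean $1$. So does $e^{\ip zG-|z|^2/2}$, which is uniformly integrable. The two therefore differ by $o(1)$ in $L^1$, and
\[
v(A_\tau\triangle B')\le C\sqrt\eta+o(1).
\]
Using \eqref{eq:pin} once more, we conclude that
\[
v(A\setminus B')\le C\sqrt\eta+o(1),\qquad N_F(A\cap B')\ge1-C\tau^\nu\sqrt\eta-o(1).
\]

Let $\tau\to\infty$ slowly and translate $B'$ to $B$. Then $v(A\setminus B)\to0$ and $N_F(A\cap B)\to1$. By Lemma~\ref{lem:count}, the proportion of copies in $B$ whose first vertex is outside $A$ equals
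\[
p_1\int_0^\infty q(s)e^{-p_1s}\,ds+o(1),
\]
with $q$ as in Section~\ref{sec:exact}. This proportion tends to $0$. As $0\le q\le1$, it follows that $v(B\setminus A)=\int_0^\infty q(s)e^{-s}\,ds\to0$. This proves Theorem~\ref{thm:stab} and completes the induction on $k$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We return to the distance threshold $2$.

\subsection{The hypotheses of Theorem~\ref{thm:main}}

The dimension must be large compared with $k$. For odd $k$, two distant balls of radius $r_{(k+1)/2}$ form a $K_k$-free set with at least $\omega_d^2r_k^{2d}(1+1/k)^{-d}$ edges. The ball of radius $r_k$ has fewer than $\frac14\omega_d^2r_k^{2d}$ edges, since adjacent points have a negative inner product. Thus $d_0(k)>k\log4$ for odd $k$.

The conclusion also fails for some graphs that are not chordal. Let $k=3$ and $F=K_{m,m}$, and consider a copy $(x_a),(y_b)$ in the ball $B$ of radius $r_3$. The centroids of the two sides satisfy $\ip{\bar x}{\bar y}<-\frac23$, and hence
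\[
\sum_a|x_a-\bar x|^2+\sum_b|y_b-\bar y|^2\le\tfrac43m .
\]
So the copies lie in a product of two balls, of dimensions $2d$ and $(2m-2)d$ and squared radii $\frac83m$ and $\frac43m$. This gives $\hom(F,B)\le\bigl(4m(2/3)^{m-1}+o(1)\bigr)^d\omega_d^{2m}$. For large fixed $m$, two distant unit balls do exponentially better.

The intermediate dimensions remain open, even for triangles.

\begin{problem}
Is $\mathfrak E_{d,3}$ attained, for every $d$, either by two distant unit balls or by one ball of radius $2/\sqrt3$?
\end{problem}

\subsection{Large cliques in a fixed dimension}

In the opposite regime the problem becomes the sphere packing problem. If $\Delta_d$ is the packing density of balls in $\R^d$, then
\[
\lim_{k\to\infty}\frac{\mathfrak V_{d,k}}k=\frac{\omega_d}{\Delta_d},\qquad
\lim_{k\to\infty}\frac{\mathfrak E_{d,k}}{k^2}=\frac{\omega_d^2}{2\Delta_d^2}.
\]
For the upper bounds, translate at random a nearly optimal periodic packing of balls of radius slightly above $1$. At most $k-1$ centres fall in a $K_k$-free set $A$, so $\lambda_d(A)\Delta_d/\omega_d\le k-1$. For the lower bounds, a ball of radius $R\to\infty$ has clique number at most $(\Delta_d+o(1))R^d$, and almost all its pairs are adjacent.

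Since $\Delta_d<1$ for $d\ge2$, the bound $\mathfrak V_{d,k}\le(k-1)\omega_d$ conjectured in \cite{DHKMPV} fails for $d=2,3,4$ when $k$ is large.

\subsection{Annuli in higher dimension}

Another problem in \cite{DHKMPV} asks for the largest volume of a compact set of diameter at most $2$ in $\{x\in\R^d:2\le|x|\le R\}$, where $2<R\le4$. For all $d\ge2$ the answer is
\[
(d-1)\,\omega_{d-1}\int_0^1\min\Bigl\{\sqrt{R^2-s^2}-\sqrt{4-s^2},\ 2\sqrt{1-s^2}\Bigr\}\,s^{d-2}\,ds .
\]
As in the planar proof in \cite{DHKMPV}, replace the section by each sphere $|x|=r$ with a cap of equal measure around a fixed ray. This preserves volume, and by L\'evy's inequality it does not increase the diameter. The result is a set of revolution in a half-space.

Consider a line parallel to the axis, at distance $s$ from it. It meets the set in length at most the first term of the minimum, because of the annulus. The length is also at most the second term, because the opposite line carries the same section. This gives the upper bound.

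The two terms are equal at a single value of $s$. Take the unit ball, centred on the axis, whose chord at that distance coincides with the chord of the annulus. Its intersection with the annulus attains the minimum on every line.

\end{document}
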